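# Growth Exponents on Forests Are Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Much of the asymptotic theory of weighted automata on words rests on Simon's factorization theorem. Almagor, Cadilhac and Shoham recently extended this theorem to forests under a restriction on the morphism, and showed that without the restriction their decompositions may need unbounded depth.

We develop an asymptotic theory for forests that needs no such restriction. Take finitely many functions on trees, each computed by a min-plus or max-plus automaton, or counting the answers to an MSO query. We prove that the set of exponents they jointly attain on trees of size at most $n$ converges as $n\to\infty$, at a computable rate. In particular, the extremal functions of every MSO-definable optimization problem, on trees or on graphs of bounded clique-width, have the form $n^{\alpha+o(1)}$, and $\alpha$ is computable to any precision. We also prove that comparing $\alpha$ exactly with $1/2$ is undecidable, and that leading constants cannot even be approximated.

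## 1 Introduction

An automaton with weights attaches a number to each input, and the first thing to ask about this number is how fast it grows. On words, a great deal is known. Boundedness of min-plus automata is decidable [17], and Simon's factorization forests [20] give a proof of this [22]. Unbounded automata can grow like $n^{1/p}$ [21]. Colcombet and Daviaud [8] showed how to approximate the best constant in a linear bound. Colcombet, Daviaud and Zuleger [9] showed that the slowest growth of a max-plus automaton is governed by a computable rational exponent. Both results again use factorization forests.

Less is known for trees. Boundedness is decidable, by work of Colcombet and Löding [10]. The maximal number of answers to a single MSO query is either exponential or polynomial of a computable integer degree, as shown by Gallot, Lhote and Nguyên [15]. Neither result gives the growth rate of an optimum. Almagor, Cadilhac and Shoham [3] proposed a factorization theorem for forest algebras, in the hope of carrying the applications of Simon's theorem from words to forests. Their theorem requires the morphism to be $\mathcal R$-aligned, and they show that it fails for general morphisms.

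In this paper we determine growth rates on forests without any assumption on the automaton. The following example shows that branching produces new behaviour.

**Example 1.1 (Pruning).** For a full ternary tree $t$, keep the root, and keep two children of each kept inner node. Let $f(t)$ be the least possible number of kept leaves. A min-plus automaton computes $f$. Its maximum over trees of size at most $n$ is $\Theta(n^{\log_3 2})$, as follows from inequality (7) in Section 7. This exponent is transcendental, and the trees attaining it arise by repeatedly substituting into several holes at once.

We treat several functions simultaneously, so that trade-offs between them are covered too. The *profile* of $f_1,\dots,f_m$ at $n$ is the set of vectors $(\log_n f_1(t),\dots,\log_n f_m(t))$, over all trees $t$ of size at most $n$. For homomorphism densities in graphs, a similar logarithmic object is studied in [4].

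**Theorem (informal).** *Let each of $f_1,\dots,f_m$ be computed by a min-plus or max-plus tree automaton with weights in $\mathbb N$, or count the tuples satisfying an MSO formula. Then their profiles converge in Hausdorff distance, and the limit can be computed to any precision.*

Thus growth exponents always exist and are computable reals. Moreover, a combination of exponents that occurs on infinitely many trees occurs at every scale. The same holds on every MSO-definable class of graphs of bounded clique-width.

The proof replaces decompositions of bounded depth by decompositions of *logarithmic* depth, which always exist [7]. After taking logarithms of the values, each step of such a decomposition is close to a map built from $\min$, $\max$ and translations. The question of which values are attainable then becomes a two-player game that lasts $\Theta(\log n)$ rounds. Related games are studied by Akian, Gaubert and Marchesini [1], and are shown to be approximable under a positivity assumption in [2]. That assumption keeps the coordinates within bounded distance of each other. In our games, coordinates drift apart, meet again and overwrite one another.

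Our main tool is a theorem that compares such a game at two unrelated scales. It borrows two ideas from the theory of Hamilton–Jacobi equations: doubling of variables [12], and blowing up near a discontinuity of the dynamics [14, 19]. We combine them with a pumping argument applied to scales.

The paper is organized as follows. Section 2 fixes notation, and Section 3 introduces balanced decompositions. Section 4 proves the comparison theorem, and Section 5 applies it to games. Section 6 proves the main theorem. Section 7 gives the application to graphs and the undecidability results.

## 2 Preliminaries

We write $[d]=\{1,\dots,d\}$. Logarithms are to base 2, and $\lg a=\log\max(1,a)$. For a vector $x$, we write $|x|$ for its maximum norm and $\|x\|$ for its Euclidean norm. Lipschitz constants and the Hausdorff distance $d_H$ refer to the maximum norm. A sequence of sets $X_n$ *converges effectively* if, given a rational $\varepsilon>0$, one can compute $n_0$ such that $d_H(X_n,X_{n'})\le\varepsilon$ for all $n,n'\ge n_0$. All our algorithms are uniform in the automata and formulas involved.

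**Trees and contexts.** We use finite trees over a finite ranked alphabet. A *context* is a tree with one hole $\square$ at a leaf. The size $|t|$ is the number of nodes, not counting the hole. Unranked forests are covered by the first-child/next-sibling encoding, which preserves MSO-definability and turns size $n$ into size $2n+1$.

**Parameters.** A *parameter* is a partial function from trees to $\mathbb N$ of one of the following kinds.

- A *min-plus* or *max-plus* parameter is given by a nondeterministic tree automaton whose transitions have weights in $\mathbb N$. Its value is the least, respectively greatest, total weight of an accepting run. It is undefined if there is no such run.
- A *counting* parameter is given by an MSO formula with free variables $x_1,\dots,x_j$, where $j\ge1$. Its value is the number of tuples of nodes that satisfy the formula.

By the translation of MSO into automata, the least and the greatest size of a set satisfying an MSO formula are parameters. So is the size of the tree.

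The *profile* of parameters $f_1,\dots,f_m$ at $n\ge2$ is the finite set
$$P_n=\Big\{\tfrac1{\log n}\big(\lg f_1(t),\dots,\lg f_m(t)\big)\ :\ |t|\le n\text{ and all }f_i(t)\text{ are defined}\Big\}.$$
We assume throughout that the common domain is nonempty, which is decidable. To restrict attention to a regular language, add a parameter with that domain.

**Min-max expressions.** A *min-max expression with bound $B$* is built by $\min$ and $\max$ from terms $x_i+c$, where $x_i$ is a variable and $|c|\le B$. Such an expression is 1-Lipschitz, and it can be written as a maximum of minima of its terms.

## 3 Balanced Decompositions

As in forest algebras [6], we build trees and contexts together, and we call both *objects*. The *constants* are the one-node trees, the context $\square$, and the contexts $a(\square)$ for unary letters $a$. The *operations*, each of which has at least one argument, are the identity and
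$$a(t_1,\dots,t_k),\qquad a(t_1,\dots,\square,\dots,t_k),\qquad C\cdot C',\qquad C\cdot t.$$
A *decomposition* of an object is a term over these constants and operations that evaluates to it. The next lemma is the classical balancing argument [7].

**Lemma 3.1 (Balancing).** *Every object of size $n\ge1$ has a decomposition of depth at most $5(1+\log n)$.*

*Proof.* Let $H(n)$ be the depth needed for objects of size at most $n$, so that $H(0)=0$.

In a tree of size $n$, take a lowest node whose subtree has more than $n/2$ nodes. This gives $t=C\cdot a(t_1,\dots,t_k)$, where $C$ and all $t_i$ have size at most $n/2$. So depth $H(\lfloor n/2\rfloor)+2$ suffices for trees.

In a context of size $n$, take the lowest such node on the path to the hole. This gives $C=C_1\cdot a(t_1,\dots,\square,\dots,t_k)\cdot C_2$ with $|C_1|,|C_2|\le n/2$. Decomposing the trees $t_i$ as above, we get $H(n)\le H(\lfloor n/2\rfloor)+5$. ∎

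Fix parameters $f_1,\dots,f_m$. To evaluate them along a decomposition, we attach to each object finitely many *entries*, each of which has a *degree*.

- For a min-plus or max-plus automaton, a tree has an entry for each state $q$. It is the optimal weight of a run with $q$ at the root. A context has an entry for each pair of states, one at the hole and one at the root. These entries have degree 1, and are undefined if there is no such run.
- For a counting parameter, take a deterministic automaton that evaluates the formula on trees marked with its variables. For each set $S$ of variables and each state $q$, a tree has an entry counting the placements of $S$ that lead to $q$. Contexts have the analogous entries for pairs of states. These entries have degree $|S|$.
- Each $f_i$ is itself an entry of trees. Its degree is 1, or the number of free variables if it is a counting parameter.
- Every object has a *unit entry*, of value 1 and degree 1.

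Entries meant for trees are undefined on contexts, and conversely. Entries of degree 0 take only the values 0 and 1. Let $E$ be the set of entries of positive degree, and let $r$ be the largest degree.

The *sort* of an object records whether it is a tree or a context, and which of its entries are undefined, zero or positive. We consider only sorts of actual objects.

**Lemma 3.2 (Evaluation).** *The sort of the result of an operation is computable from the sorts of its arguments. Once these sorts are fixed, each positive entry $e\in E$ of the result is given by a computable formula built with $\min$, $\max$ and $+$ from monomials. Here a monomial is a product of positive entries of the arguments, taken from $E$, whose degrees add up to $\deg e$.*

*Proof.* A min-plus or max-plus entry of the result is an optimum of finitely many sums. Each sum consists of one entry of each argument, and possibly a transition weight. Discard the sums that contain an undefined entry, erase zero summands, and write a weight $c$ as $c$ copies of the unit entry of the first argument. The result is undefined if no sum remains. Otherwise, a minimum is zero exactly when some sum is empty, and a maximum is zero exactly when all sums are empty. If the result is positive, it is the optimum of the nonempty sums.

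A counting entry is a sum of products. There is one product for each suitable choice of states and each distribution of $S$ among the arguments and the new node, if there is one. Discard the products with a zero factor, erase the factors of degree 0, and insert a unit entry for each variable placed on the new node. The result is positive exactly when some product remains. ∎

The *signature* of an object $o$ is the vector $z(o)\in\mathbb R^E$ with
$$z(o)_e=\frac{\log(\text{value of }e\text{ on }o)}{\deg e}$$
if this value is positive, and $z(o)_e=0$ otherwise.

Using Lemma 3.2, compute a finite set $O_0$ of objects that contains the constants and an object of each sort. Let $O_{h+1}$ consist of the results of operations with arguments in $O_h$. Since the identity is an operation, $O_h\subseteq O_{h+1}$. For a sort $\sigma$, put
$$Z_h(\sigma)=\{z(o):o\in O_h\text{ has sort }\sigma\}.$$
Sizes in $O_h$ are at most exponential in $h$, and entries are at most polynomial in the size. Hence there is a computable $C$ such that $|z(o)|\le C(h+1)$ for all $o\in O_h$.

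Our goal is to show that $Z_T(\sigma)/T$ converges effectively. The next two sections develop the tools for this.

## 4 Comparing Scales

We consider configurations consisting of a state and $d$ real registers. A move copies registers and changes them by at most 1. Registers have colours, and registers of different colours never interact.

**Definition 4.1 (Frames).** A *frame* with $d$ registers and $k$ colours is a finite nonempty set $Q$ of states, together with a surjection $\chi_q\colon[d]\to[k]$ for each $q\in Q$.

- In state $q$, we identify $y\in\mathbb R^k$ with $(y_{\chi_q(i)})_{i\in[d]}\in\mathbb R^d$. Such vectors are called *diagonal*.
- A *rearrangement* from $q$ is a pair $(p,\pi)$, with $p\in Q$ and $\pi\colon[d]\to[d]$, such that $\chi_q\circ\pi=\chi_p$. The map $\pi$ need not be bijective. We write $x\pi=(x_{\pi(i)})_{i\in[d]}$.
- A triple $(q,x,x')$ is *alike* if, for all registers $i,j$ of the same colour in $q$, the numbers $x_i-x_j$ and $x'_i-x'_j$ are equal, or both at least $1$, or both at most $-1$.

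Note that $|x\pi|\le|x|$. Adding a diagonal vector commutes with rearrangements, and adding one to $x$ or to $x'$ preserves being alike.

A *potential* is a function $u\colon Q\times\mathbb R^d\to\mathbb R$ that is 1-Lipschitz in its second argument. Its rescaling by $T>0$ is the potential $u_T(q,\xi)=u(q,T\xi)/T$. For the rest of this section, fix a rational *margin* $\varepsilon\in(0,1]$.

**Definition 4.2 (Separating Pairs).** Potentials $u,u'$ *separate* at $(q,x,x')$ if there are a rearrangement $(p,\pi)$ from $q$ and a vector $a$ with $|a|\le1$ such that
$$u(p,x\pi+a)\le u(q,x)-\varepsilon\qquad\text{and}\qquad u'(p,x'\pi+a)\ge u'(q,x')+\varepsilon.$$
They form a *pair of radii $(T,T')$* if they separate at every alike triple with $|x|\le T$ and $|x'|\le T'$. The *gap* of the pair is the function $u'_{T'}-u_T$ on $Q\times[-1,1]^d$.

When $T=T'$, the gap must rise somewhere above its values at the origin. Indeed, we can start from $x=x'=0$ and make $\lfloor T\rfloor$ separating moves. When the radii differ, a common move takes the two rescaled points to different places, and this argument breaks down. Its conclusion nevertheless remains true.

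**Theorem 4.3 (Comparison).** *Given $d$, $N$ and $\varepsilon$, one can compute $\gamma\in(0,1]$ and $T_0$ with the following property. On any frame with $d$ registers and at most $N$ states, the gap $D$ of any pair of radii $T,T'\ge T_0$ satisfies*
$$\max D\ \ge\ \gamma+\max_q D(q,0).$$

The essential point is that $\gamma$ and $T_0$ do not depend on the ratio $T'/T$.

### 4.1 Localization

We first show how to zoom in near a point at which the gap is almost maximal. Registers that are far apart at this point receive different colours. A move might overwrite all registers of one of the new colours, so we choose the point to have as few colours as possible.

**Lemma 4.4 (Localization).** *Let $0<\delta\le\theta\le1$ and $0<\rho\le1/8$. Put $M=d^2+2|Q|d^d$ and $\rho_*=\rho(\delta/20)^M$. Let $u,u'$ be potentials, let $T,T'\ge1/\rho_*$, and write $D=u'_{T'}-u_T$. Suppose that $(q_0,\xi)$ satisfies the following, for all rearrangements $(p,\pi)$ from $q_0$ and all $|\zeta|,|\zeta'|\le2\rho$:*

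*(a) $D(p,\xi\pi+\zeta)\le D(q_0,\xi)+\theta|\zeta|$;*

*(b) $u,u'$ separate at $(p,\,T(\xi\pi+\zeta),\,T'(\xi\pi+\zeta'))$ whenever this triple is alike.*

*Then there are $\mu\in[\rho_*,\rho]$ and a pair $(v,v')$ of radii $(\mu T,\mu T')$, on a frame with $d$ registers, $k'\ge k$ colours and at most $|Q|d^d$ states, whose gap is at most $2\theta$ and which satisfies*
$$|v_{\mu T}(\cdot,0)|\le\delta,\qquad|v'_{\mu T'}(\cdot,0)|\le\delta.$$
*If $k'=k$, we may take this frame to be the restriction of the original one to a nonempty set $Q_1\subseteq Q$, with*
$$v(q,x)=u(q,x+Tb)-u(q_0,T\xi),\qquad v'(q,x)=u'(q,x+T'b)-u'(q_0,T'\xi)$$
*for some $b\in\mathbb R^k$ with $|b|\le|\xi|$.*

*Proof.* For a rearrangement $(p,\pi)$ from $q_0$, let
$$A(p,\pi)=u_T(p,\xi\pi)-u_T(q_0,\xi),\qquad A'(p,\pi)=u'_{T'}(p,\xi\pi)-u'_{T'}(q_0,\xi).$$
By (a), we have $A'\le A$. There are at most $M$ numbers of the forms $|A(p,\pi)|$, $|A'(p,\pi)|$ and $|\xi_i-\xi_j|$. The intervals $(\delta\mu/2,10\mu]$, for $\mu=\rho(\delta/20)^l$ and $0\le l\le M$, are disjoint. Choose $\mu$ so that its interval contains none of these numbers.

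Call two registers equivalent if they have the same colour in $q_0$ and $|\xi_i-\xi_j|\le\delta\mu/2$. By the choice of $\mu$, this is an equivalence relation. Pick a representative in each class, and let $\tilde\xi_i$ be the value of $\xi$ at the representative of $i$. Then $|\tilde\xi-\xi|\le\delta\mu/2$.

Call $(p,\pi)$ *live* if $|A(p,\pi)|$ and $|A'(p,\pi)|$ are at most $\delta\mu/2$. The identity is live. Choose a live rearrangement for which the image of $\pi$ meets the fewest classes, and let $\mathcal C$ be the set of these classes. The colourings are surjective, so $|\mathcal C|\ge k$.

The states of the new frame are the live rearrangements whose image meets exactly the classes in $\mathcal C$. In state $(p,\pi)$, the colour of register $i$ is the class of $\pi(i)$. Define
$$v((p,\pi),x)=u(p,x+T\tilde\xi\pi)-u(q_0,T\xi),$$
and define $v'$ in the same way from $u'$ and $T'$. The bounds at the origin follow from liveness and the Lipschitz property. The gap at $((p,\pi),\zeta)$ equals $\big(D(p,\tilde\xi\pi+\mu\zeta)-D(q_0,\xi)\big)/\mu$, which is at most $2\theta$ by (a).

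We now check separation. Let $((p,\pi),x,x')$ be alike in the new frame, with $|x|\le\mu T$ and $|x'|\le\mu T'$. Then $(p,\,x+T\tilde\xi\pi,\,x'+T'\tilde\xi\pi)$ is alike in the old frame. Indeed, for two registers of the same old colour but different new colours, the two differences have the same sign, and their absolute values are at least $8\mu T\ge1$ and $8\mu T'\ge1$.

Let $(p_1,\pi_1)$ and $a$ be the separating move given by (b). After rescaling, the points before the move are within $1.5\mu$ of $\xi\pi$. The points after it are within $2.5\mu$ of $\xi(\pi\circ\pi_1)$. The move decreases $u$ and increases $u'$, and $(p,\pi)$ is live. Hence
$$-5\mu\le A'(p_1,\pi\circ\pi_1)\le A(p_1,\pi\circ\pi_1)\le5\mu.$$
By the choice of $\mu$, the rearrangement $(p_1,\pi\circ\pi_1)$ is live. Its image meets only classes in $\mathcal C$, so by minimality it meets all of them. It is therefore a state of the new frame, and together with $\pi_1$ and $a$ it gives a separating move for $v,v'$.

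Finally, if $k'=k$, then $\mathcal C$ has exactly one class of each old colour. So $\tilde\xi\pi$ is the same diagonal vector $b$ in all new states, and we may forget the component $\pi$. ∎

The gap of $(v,v')$ exceeds its values at the origin by at most $2\theta+2\delta\le4\theta$. This is how the lemma will produce contradictions.

### 4.2 A Maximum Principle

We prove Theorem 4.3 by downward induction on the number $k\le d$ of colours, for all $N$ at once. Fix $k$ and $N$. Let $\gamma_1$ and $T_1\ge1$ be constants that work for frames with more than $k$ colours and at most $Nd^d$ states. If $k=d$, there are no such frames, and we take $\gamma_1=T_1=1$. Put
$$\theta=\min(\gamma_1,\varepsilon)/5,\qquad\eta=\theta/120.$$
Since $4\theta<\gamma_1$, Lemma 4.4 with this $\theta$ must return $k'=k$ whenever $\rho_*T,\rho_*T'\ge T_1$. As a result, the gap is controlled by its values on the diagonal.

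**Lemma 4.5 (Maximum Principle).** *One can compute $T_2\ge1$ such that the following holds on frames with $k$ colours and at most $N$ states. Suppose that a pair of radii $s,s'\ge T_2$ has gap at most $\theta/4$ everywhere, and at most $5\eta$ on diagonal vectors. Then its gap at radii $(s/4,s'/4)$ is at most $24\eta$.*

*Proof.* Let $D$ be the gap at radii $(s,s')$. Let $(q_0,\xi)$ maximize
$$D(q,\xi)-\theta\max(0,|\xi|-\tfrac14)$$
over $Q\times[-1,1]^d$. It suffices to bound this maximum by $6\eta$, because the gap at the smaller radii is $(q,\zeta)\mapsto4D(q,\zeta/4)$.

Suppose that the maximum is positive. Since $D\le\theta/4$, we have $|\xi|<1/2$. So Lemma 4.4 applies with $\rho=1/8$ and $\delta=\eta$. For $T_2$ large enough it returns $k'=k$. We obtain a state $q$ and a diagonal vector $b$ with $D(q_0,\xi)\le D(q,b)+2\delta\mu\le6\eta$. ∎

### 4.3 Proof of the Comparison Theorem

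Suppose that the gap does not rise. We first find base points near which a single linear function bounds $u$ from below and $u'$ from above along the diagonal. Lemma 4.5 then keeps the gap small as we zoom in, with room to spare. We use the spare room to change the ratio of the two radii until they are equal, and at that point we reach a contradiction.

Compute $K$ such that, among any $K+1$ functions $[N]\times[-1,1]^d\to[-2,2]$ that are 1-Lipschitz in their second argument, two differ by at most $\eta$ everywhere. Such a $K$ is obtained by rounding values on a finite grid. Put
$$\gamma=\frac\eta{12},\qquad J=\Big\lceil\frac{2K}\eta\Big\rceil,\qquad\kappa=4^{-K-1-J},\qquad\delta=\frac{\kappa\eta^2}5,\qquad\rho=\frac{\eta\gamma}d.$$
Let $\rho_*$ be as in Lemma 4.4 for $N$ states, and choose $T_0$ with $\kappa\rho_*T_0\ge\max(T_1,T_2)$.

Suppose that a pair $(u,u')$ of radii $T,T'\ge T_0$ violates the theorem. The pair $(-u',-u)$ of radii $(T',T)$ has the same gap, so we may assume that $T\le T'$. After adding a constant to $u'$, we have $\max_qD(q,0)=0$ and $D<\gamma$.

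**Step 1: Linearizing along the diagonal.** Let $(q_0,\xi_0,y_0)$ maximize
$$\Phi(q,\xi,y)=u'_{T'}(q,\xi+y)-u_T(q,\xi)-\eta|\xi|-\|y\|^2/\gamma$$
over $q\in Q$, $\xi\in[-\frac12,\frac12]^d$ and $y\in[-\frac12,\frac12]^k$. The maximum is nonnegative, so
$$\eta|\xi_0|+\frac{\|y_0\|^2}\gamma\ \le\ \gamma+\|y_0\|\ \le\ \frac{3\gamma}2+\frac{\|y_0\|^2}{2\gamma}.$$
Hence $|\xi_0|\le1/8$ and $|y_0|\le2\gamma\le1/8$.

Apply Lemma 4.4 at $(q_0,\xi_0)$ to the potentials $u$ and $(q,x)\mapsto u'(q,x+T'y_0)$. Condition (a) follows from the maximality of $\Phi$. Condition (b) holds because all the rescaled points involved lie in $[-1,1]^d$. We get $k'=k$, and thus $Q_1$, $b$ and a pair $(v,v')$ of radii $(S,S')=(\mu T,\mu T')$. From now on, states range over $Q_1$.

Let $\ell(e)=2\langle y_0,e\rangle/\gamma$ for $e\in\mathbb R^k$. For $|\zeta|,|e|\le1$, expand the inequality $\Phi(q,b+\mu\zeta,y_0+\mu e)\le\Phi(q_0,\xi_0,y_0)$. Using $|b|\le|\xi_0|$ and $\mu\|e\|^2/\gamma\le\eta|e|$, we obtain
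$$v'_{S'}(q,\zeta+e)-v_S(q,\zeta)\le\eta|\zeta|+\ell(e)+\eta|e|.$$
We specialize this in three ways: we take $e=0$, then $\zeta=0$, and then $\zeta+e=0$. Together with the bounds at the origin, this gives
$$v'_{S'}(q,\zeta)-v_S(q,\zeta)\le\eta|\zeta|,\tag{1}$$
$$v'_{S'}(q,e)\le\ell(e)+\eta|e|+\delta,\tag{2}$$
$$v_S(q,e)\ge\ell(e)-2\eta|e|-\delta.\tag{3}$$

**Step 2: Removing the additive error from (2).** We will use $v'$ at radii that are arbitrarily small relative to $S'$, so we cannot afford the term $\delta$. Let $(q_1,e_1)$ maximize $v'_{S'}(q,e)-\ell(e)-2\eta|e|$ over all states $q$ and all $e\in[-1,1]^k$. The maximum is at least $-\delta$, and by (2) it is at most $\delta-\eta|e_1|$. So $|e_1|\le2\delta/\eta\le1/2$. Put
$$w(q,x)=v'(q,x+S'e_1)-v'(q_1,S'e_1).$$
Then $(v,w)$ is a pair of radii $(S/2,S'/2)$. By maximality,
$$w(q_1,0)=0,\qquad w(q,y)\le\ell(y)+2\eta|y|\quad\text{for diagonal }y\text{ with }|y|\le S'/2.\tag{4}$$
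Moreover, $|w-v'|\le(2|e_1|+\delta)S'\le\eta\kappa S'$ everywhere.

**Step 3: Changing the radii.** Call $(s,s')$ *admissible* if $\kappa S\le s\le S/4$ and $s\le s'\le S'/4$. Admissible radii are at least $T_2$. Let $G(s,s')$ be the maximum of the gap $w_{s'}-v_s$. By (1) and the bound on $|w-v'|$,
$$G(cS,cS')\le2\eta\qquad\text{for }\kappa\le c\le1/4.\tag{5}$$
We have two ways of changing the radii.

*Zoom.* If $(s,s')$ is admissible and $G(s,s')\le27\eta$, then $G(s/4,\lambda s'/4)\le26\eta$ for every $\lambda\in[1-\eta,1]$.

To see this, note that by (3) and (4) the gap at admissible radii is at most $4\eta+\delta/\kappa\le5\eta$ on the diagonal. Since $27\eta\le\theta/4$, Lemma 4.5 gives $G(s/4,s'/4)\le24\eta$. Next, write $w(q,x)=w(q,0)+g(q,x)$. The potential $g$ vanishes at the origin, so $|g_{\lambda c}-g_c|\le2(1-\lambda)$ on $[-1,1]^d$ for every $c>0$. Also, $w(q,0)\le0$ by (4). Therefore $w_{\lambda c}\le w_c+2\eta$ on $[-1,1]^d$, and the claim follows by taking $c=s'/4$.

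*Jump.* Put $s_i=4^{-i}S$. There are $1\le i<j\le K+1$ such that $G(s_i,s')\le G(s_j,s')+\eta$ for all $s'$.

Indeed, the $K+1$ functions $v_{s_i}$ are 1-Lipschitz and bounded by $1+\delta/\kappa\le2$ on $[-1,1]^d$. So two of them differ by at most $\eta$.

**Step 4: Making the radii equal.** Start from $(s,s')=(s_i,4^{-i}S')$, where $G\le2\eta$ by (5). As long as $s'/s\ge4^{j-i}$, zoom $j-i$ times with $\lambda=1$, and then jump from $s_j$ back to $s_i$. Each such round divides $s'/s$ by $4^{j-i}$. Eventually $s=s_i$, and the ratio $R=s'/s$ satisfies $1\le R<4^K$.

Now zoom $J$ times with $\lambda=R^{-1/J}\ge4^{-K/J}\ge1-\eta$. Throughout the process, the radii remain admissible and $G\le27\eta$. We end with a radius $s\ge\kappa S\ge1$ such that $G(s,s)\le27\eta$.

Every triple $(q,x,x)$ is alike. Starting from $(q_1,0)$, we can therefore make $\lfloor s\rfloor\ge s/2$ separating moves without leaving $[-s,s]^d$. Initially $w-v\ge-\delta S\ge-\eta s$, and each move increases $w-v$ by at least $2\varepsilon$. Hence $G(s,s)\ge\varepsilon-\eta>27\eta$. This contradiction proves Theorem 4.3. ∎

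## 5 Min-Max Games

A *min-max game with bound $B>0$* has a finite set $Q$ of states and, for each state, a finite nonempty set of *rules*. A rule is a finite nonempty set of pairs $(p,F)$, where $p\in Q$ and each coordinate of $F\colon\mathbb R^d\to\mathbb R^d$ is a min-max expression with bound $B$.

In a round played from $(q,x)$, the minimizer picks a rule of $q$, the maximizer picks a pair $(p,F)$ in it, and play continues from $(p,F(x))$. One round acts on payoff functions by
$$(\Psi u)(q,x)=\min_{\text{rules }X\text{ of }q}\ \max_{(p,F)\in X}u(p,F(x)).$$
The operator $\Psi$ maps potentials to potentials and does not increase uniform distances.

**Theorem 5.1 (Scaling Limit).** *Let $\varphi$ be a potential, and put $\varphi^{[T]}(q,x)=T\varphi(q,x/T)$. Suppose that $|\Psi\varphi^{[T]}-\varphi^{[T]}|\le B$ for all integers $T\ge1$. From $d$, $|Q|$, $B$ and $\varepsilon>0$ one can compute $T_0$ such that, for all integers $T,T'\ge T_0$ and all $q,\xi$,*
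$$\Big|\tfrac1T(\Psi^T\varphi^{[T]})(q,T\xi)-\tfrac1{T'}(\Psi^{T'}\varphi^{[T']})(q,T'\xi)\Big|\le\varepsilon.$$

*Proof.* Replacing $F(x)$ by $F(3Bx)/(3B)$, and $\varphi(q,\xi)$ by $\varphi(q,3B\xi)/(3B)$, we may assume that $B=1/3$. It suffices to prove the bound $3\varepsilon$ for rational $\varepsilon\le1$.

We first make time continuous. Define $V(\cdot,\cdot,h)$ to be $\varphi^{[T]}$ for $h\le0$, to be $(1-h)\varphi^{[T]}+h\Psi\varphi^{[T]}$ for $0\le h\le1$, and to be $\Psi V(\cdot,\cdot,h-1)$ for $h\ge1$. Then $V$ is 1-Lipschitz in $x$ and in $h$ separately. Define $V'$ in the same way from $T'$.

Consider the frame on $Q$ with $d+1$ registers, in which the coordinates of $x$ have one colour and $h$ has a second. The functions
$$u=\tfrac16\big(V+\varepsilon h+3\max(0,h-T)\big),\qquad u'=\tfrac16\big(V'-\varepsilon h\big)$$
are potentials on this frame.

We claim that they separate, with margin $\varepsilon/6$, at every alike triple $(q,(x,h),(x',h'))$ with $h,h'\ge1$. Take a rule that is optimal for $V$ at $(q,x,h)$. In this rule, take a pair $(p,F)$ that maximizes $V'(p,F(x'),h'-1)$. Then
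$$V(p,F(x),h-1)\le V(q,x,h),\qquad V'(p,F(x'),h'-1)\ge V'(q,x',h').$$
Since the triple is alike, the terms $x_i+c$ with $|c|\le1/3$ are ordered in the same way as the terms $x'_i+c$. So $F(x)=x\pi+a$ and $F(x')=x'\pi+a$ for the same $\pi$ and $a$. Together with the decrement of time, this is a separating move.

Let $\Delta=V'_{T'}-V_T$ and $D=u'_{T'}-u_T$, so that
$$6D(q,\xi,\tau)=\Delta(q,\xi,\tau)-2\varepsilon\tau-3\max(0,\tau-1).$$
Both rescaled value functions equal $\varphi$ at $\tau=0$. Hence $|\Delta|\le2\tau$ for $\tau\ge0$. We show that $6D\le\varepsilon$ for $\tau\ge0$. Taking $\tau=1$ then gives $\Delta\le3\varepsilon$, and exchanging $T$ and $T'$ finishes the proof.

Take $\gamma$ from Theorem 4.3 for $d+1$ registers, $|Q|(d+1)^{d+1}$ states and margin $\varepsilon/6$. Put $\theta=\delta=\gamma/5$ and $\rho=\varepsilon/8$. Suppose that $6D>\varepsilon$ at some point with $\tau\ge0$. For small enough $\theta'\in(0,\theta]$, the function $D-\theta'|\xi|$ then attains a maximum greater than $\varepsilon/6$ on the region $\tau\ge0$. Since $6D\le2\tau$, we have $\tau>\varepsilon/2$ at this maximum.

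Rearrangements fix $\tau$ and do not increase $|\xi|$. So both conditions of Lemma 4.4 hold at the maximum, provided that $T,T'\ge\max(4/\varepsilon,1/\rho_*)$. The lemma gives a pair whose gap exceeds its values at the origin by at most $4\theta<\gamma$. Its radii are at least $\rho_*\min(T,T')$. For a computable $T_0$, which does not depend on $\theta'$, this contradicts Theorem 4.3. ∎

## 6 Convergence of Profiles

We return to the setting of Section 3. On signatures, a sum of entries becomes a smoothed maximum, and a product becomes a weighted average. We begin by approximating both with min-max expressions.

### 6.1 From Decompositions to Games

**Lemma 6.1 (Sums and Products).** *Let $\eta>0$ be rational.*

1. *One can compute a min-max expression that differs from $\log(2^a+2^b)$ by at most $\eta$, for all real $a,b$.*
2. *Given positive rationals $\omega_1,\dots,\omega_l$ with sum 1, one can compute a finite set $Y\subseteq\mathbb Q^l$ such that, for all $T>0$ and $|a|\le2CT$,*
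$$0\le\sum_i\omega_ia_i-\max_{g\in Y}\min_i(a_i+g_iT)\le\eta T.$$
*For $a=0$, the maximum equals $0$.*

*Proof.* (1) Let $U=2^a$ and $U'=2^b$. For an integer $L\ge3$, consider
$$W=\max\Big(U,\ U',\ \max_{p\in\{1/L,\dots,(L-1)/L\}}\min\Big(\frac Up,\frac{U'}{1-p}\Big)\Big).$$
Then $\log W$ is a min-max expression in $a,b$, and $W\le U+U'$.

For the lower bound, assume by symmetry that $p_*=U/(U+U')\le1/2$. Round $p_*$ down to a multiple $p$ of $1/L$. The term for $p$, or the term $U'$ if $p=0$, is at least $(U+U')(1-p_*)/(1-p)\ge(1-2/L)(U+U')$. So it suffices to take $L$ large.

(2) If $\sum_i\omega_ig_i=0$, then $\min_i(a_i+g_iT)$ is at most the average $\bar a=\sum_i\omega_ia_i$. Equality holds for $g_i=(\bar a-a_i)/T$. So we let $Y$ be an $\eta$-net, containing $0$, of the set $\{g:\sum_i\omega_ig_i=0,\ |g|\le4C\}$. ∎

We can now describe signatures by a game. Intuitively, the minimizer claims that there is an object meeting certain numerical demands. She names its last operation and passes the demands on to the arguments. The maximizer then chooses which argument to inspect.

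**Proposition 6.2.** *For every sort $\sigma$, the sets $Z_T(\sigma)/T$ converge effectively.*

*Proof.* Fix a rational $\eta>0$.

**An approximate evaluation.** For each operation, each choice of argument sorts and each $T\ge1$, we define a map $G^T$ that imitates the operation on signatures. Write its arguments as $z^{(1)},z^{(2)},\dots$.

If $e\in E$ is not positive in the sort of the result, then $G^T_e$ copies the unit coordinate of $z^{(1)}$. Otherwise, let $j=\deg e$, and translate the formula of Lemma 3.2 as follows.

- A monomial with one factor becomes the corresponding coordinate.
- A monomial with several factors becomes a weighted average of coordinates of degree less than $j$. We replace it using Lemma 6.1(2).
- The operations $\min$ and $\max$ are kept.
- A sum becomes $\frac1j\log(2^{ja}+2^{jb})$. We replace it using Lemma 6.1(1), accurately enough that all sums in the formula contribute a total error of at most $\eta$.

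There are thus a bound $B$ and a finite set $\Gamma=-\Gamma\subseteq\mathbb Q$ containing $0$ with the following property. Each $G^T_e$ is a min-max expression with bound $B$ in quantities
$$z^{(l)}_{e'}+gT,\qquad\text{where }g\in\Gamma,\quad\deg e'\le\deg e,\quad\text{and }g=0\text{ if }\deg e'=\deg e.\tag{6}$$
Neither this expression nor $B$ nor $\Gamma$ depends on $T$. Moreover, $|G^T(0,\dots,0)|\le B$, since every translated monomial vanishes at zero.

Put $R^T_0(\sigma)=\{0\}$. Let $R^T_{h+1}(\sigma)$ be the union of the sets $G^T(R^T_h(\sigma_1),R^T_h(\sigma_2),\dots)$, over all operations and argument sorts $\sigma_1,\sigma_2,\dots$ that produce $\sigma$.

Both $Z_h(\sigma)$ and $R^T_h(\sigma)$ arise by evaluating terms whose leaves lie in $O_0$ and are all at depth $h$. For $h\le T$, the two evaluations of such a term differ by at most
$$C+\eta h+(j-1)\eta T$$
in each coordinate of degree $j$. This follows by induction on $h$. All the expressions involved are 1-Lipschitz, sums add at most $\eta$ per operation, and the error $\eta T$ for a product is added only to errors in coordinates of smaller degree. Consequently,
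$$d_H\big(Z_T(\sigma)/T,\ R^T_T(\sigma)/T\big)\le C/T+r\eta.$$

**The game.** The registers are the triples $i=(s,e,g)$, where $s=\pm1$, $e\in E$, and $g$ is a sum of $r-\deg e$ elements of $\Gamma$. For $z\in\mathbb R^E$, put $\hat z_i=sz_e+gT$.

Suppose that $z=G^T(z^{(1)},z^{(2)},\dots)$. By (6), each $\hat z_i$ is a maximum of minima of terms $\hat z^{(l)}_j+c$, where $j$ is a register and $|c|\le B$. This expression does not depend on $T$.

The states are the pairs $(\sigma,I)$, where $\sigma$ is a sort and $I$ is a nonempty set of registers. A rule of $(\sigma,I)$ is specified by an operation, by argument sorts $\sigma_l$ that produce $\sigma$, and by a choice, for each $i\in I$, of one of the minima in the expression for $\hat z_i$. Let $I_l$ be the set of registers $j$ such that $\hat z^{(l)}_j$ occurs in a chosen minimum. For $j\in I_l$, put
$$F_l(x)_j=\max\{x_i-c:\ i\in I,\text{ and }\hat z^{(l)}_j+c\text{ occurs in the minimum chosen for }i\}.$$
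The other coordinates of $F_l$ copy an arbitrary register. The rule consists of the pairs $((\sigma_l,I_l),F_l)$ with $I_l\ne\emptyset$.

Consider the functions
$$V_h((\sigma,I),x)=\min_{z\in R^T_h(\sigma)}\ \max_{i\in I}\,(x_i-\hat z_i).$$
For a fixed operation and fixed arguments, $\max_{i\in I}(x_i-\hat z_i)$ is the minimum, over the choices of minima, of
$$\max_{l:\,I_l\ne\emptyset}\ \max_{j\in I_l}\big(F_l(x)_j-\hat z^{(l)}_j\big).$$
The arguments range independently over nonempty sets. Minimizing over them therefore gives $V_{h+1}=\Psi V_h$.

Furthermore, $V_0=\varphi^{[T]}$ for the potential $\varphi((\sigma,I),\xi)=\max_{i=(s,e,g)\in I}(\xi_i-g)$. We have $|V_1-V_0|\le B$, because $|G^T(0,\dots,0)|\le B$. So Theorem 5.1 applies.

Take $I=\{(s,e,0):s=\pm1,\ e\in E\}$. For $\xi\in\mathbb R^E$, let $x_{(s,e,0)}=sT\xi_e$, and let the other coordinates of $x$ be zero. Then $V_T((\sigma,I),x)/T$ is the distance from $\xi$ to $R^T_T(\sigma)/T$. By Theorem 5.1, these distance functions differ by at most $\eta$ for all $T,T'$ beyond a computable threshold. For such $T,T'$, we conclude that
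$$d_H\big(Z_T(\sigma)/T,\ Z_{T'}(\sigma)/T'\big)\le(2r+1)\eta+\frac CT+\frac C{T'}.$$
Since $\eta$ was arbitrary, the proposition follows. ∎

### 6.2 The Main Theorem

**Theorem 6.3.** *The profiles $P_n$ of any parameters $f_1,\dots,f_m$ converge effectively. In particular, they have a compact limit $P$, which can be computed to any precision.*

*Proof.* Projections do not increase Hausdorff distances, so we may assume that size is one of the parameters. Fix a rational $\varepsilon\in(0,1/12]$. For $n,n'$ beyond a computable threshold, put
$$T=\lceil6\log n\rceil,\qquad T'=\lfloor6(1-6\varepsilon)\log n'\rfloor.$$

Let $t$ be a tree in the common domain with $|t|\le n$. By Lemma 3.1, we have $t\in O_T$. By Proposition 6.2, there is $t'\in O_{T'}$ of the same sort such that $|z(t')/T'-z(t)/T|\le\varepsilon$. As the sorts agree, $t'$ is a tree in the common domain. Its size satisfies
$$\log|t'|\le T'\big(\tfrac16+\varepsilon\big)\le(1-36\varepsilon^2)\log n',$$
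so $|t'|\le n'$.

For large $n,n'$ we have $|z(t)|\le2\log n\le T/3$ and $|T'/\log n'-T/\log n|\le39\varepsilon$. Therefore
$$\Big|\frac{z(t')}{\log n'}-\frac{z(t)}{\log n}\Big|\le6\varepsilon+\frac{39\varepsilon}3=19\varepsilon.$$
Each $\lg f_i$ is a coordinate of the signature multiplied by a degree, which is at most $r$. So every point of $P_n$ is within $19r\varepsilon$ of $P_{n'}$, and the converse holds by symmetry. Finally, each $P_n$ can be computed by enumerating trees. ∎

**Corollary 6.4 (Exponents).** *Suppose that the common domain is infinite. Let $P^*$ be the set of accumulation points of $(\lg f_i(t)/\log|t|)_{i\le m}$ as $|t|\to\infty$.*

1. *The set $P^*$ can be computed to any precision. For each $x\in P^*$ there are trees $t_n$, one for every large $n$, such that $|t_n|=n^{1+o(1)}$ and $\max(1,f_i(t_n))=n^{x_i+o(1)}$ for all $i$.*
2. *For a single parameter $f$, the limits*
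$$\alpha(f)=\lim_{n\to\infty}\frac{\max_{|t|\le n}\lg f(t)}{\log n},\qquad\beta(f)=\lim_{n\to\infty}\frac{\min_{|t|\ge n}\lg f(t)}{\log n}$$
*exist and can be computed to any precision.*

*Proof.* Consider the profiles $P_n$ of $f_1,\dots,f_m$ together with size. Given $\varepsilon\le1/4$, compute $n_0$ such that $d_H(P_n,P_{n_0})\le\varepsilon$ for all $n\ge n_0$. Let $X=\{x:(x,y)\in P_{n_0}\text{ for some }y\ge1-\varepsilon\}$.

A tree of size $n\ge n_0$ contributes to $P_n$ a point whose last coordinate is 1. Hence every point of $P^*$ is within $\varepsilon$ of $X$. Conversely, for $x\in X$ and large $n$, the set $P_n$ contains a point $(x',y')$ with $|x'-x|\le\varepsilon$, $y'\ge1-2\varepsilon$ and $|x'|\le2r$. The corresponding trees grow with $n$, and their exponent vectors $x'/y'$ lie within $9r\varepsilon$ of $x$. So $d_H(X,P^*)\le9r\varepsilon$. If $x\in P^*$, then $(x,1)\in P$, and the convergence $P_n\to P$ supplies the trees $t_n$. This proves (1).

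For (2), $\alpha(f)$ is the largest first coordinate of a point of $P$. We claim that $\beta(f)=\min P^*$. The lower bound follows from the definition of $P^*$. For the upper bound, apply (1) to $x=\min P^*$. For every $\varepsilon>0$, the tree with index $\lceil n^{1+\varepsilon}\rceil$ has size at least $n$ once $n$ is large, and its value is at most $n^{(1+\varepsilon)x+o(1)}$. ∎

## 7 Additional Results, Discussion and Future Research

**Graphs of bounded clique-width.** By an *MSO parameter* of graphs we mean the least or greatest size of a vertex set satisfying an MSO formula, or the number of vertex tuples satisfying one.

**Corollary 7.1.** *Theorem 6.3 and Corollary 6.4 hold for MSO parameters on the class of graphs that have clique-width at most $k$ and satisfy a given MSO sentence. Here the size of a graph is its number of vertices.*

*Proof.* The unary clique-width operations on $k$ labels generate a finite monoid, so they can be absorbed into the unions and the leaves. The $n$-vertex graphs of clique-width at most $k$ are then exactly the values of the full binary terms with $2n-1$ nodes over a finite alphabet. Vertices correspond to leaves, and MSO formulas on the graph translate effectively to MSO formulas on the term [11]. ∎

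For example, the Erdős–Hajnal exponent of every infinite class of this form is computable. It is $\beta(f)$, where $f$ is the size of a largest clique or independent set. The same holds for the shortness exponent [16] of every infinite MSO-definable class of simple graphs of bounded treewidth. Here $f$ is the length of a longest cycle, and quantifiers over edge sets can be eliminated on such a class [11].

**Two undecidability results.** One may ask whether exponents can be compared exactly, and whether the approximation of leading constants in [8] also extends to trees. Both answers are negative. We use two known facts.

- Given finitely many nonnegative rational matrices $M_a$, it is undecidable whether their joint spectral radius $\varrho=\lim_n\max_{|w|=n}\|M_w\|^{1/n}$ is at most 1 [5, 18]. Here $M_w$ is the product of the matrices along the word $w$.
- The *value* of a probabilistic word automaton with rational probabilities is the supremum of its acceptance probabilities. No algorithm distinguishes automata of value 1 from automata of value at most $1/2$ [13].

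**Theorem 7.2.** *Let $f$ be a total min-plus parameter, given as input.*

1. *It is undecidable whether $\alpha(f)\le1/2$.*
2. *No algorithm distinguishes the case where $\sup_t f(t)/\mathrm{leaves}(t)$ equals 1 from the case where it is at most $1/2$.*

*Proof.* Take finitely many matrices $M_a\in\mathbb N^{d\times d}$ with row sums at most $k$, where $k\ge2$, and take $b\in\{0,1\}^d$. The alphabet consists of the letters $a$, each of arity $k$, and one leaf letter.

We describe an automaton from the root down. It has states $1,\dots,d$ and an idle state, and it starts in state 1. In state $i$ at a letter $a$, it sends each state $j$ to exactly $M_a(i,j)$ children of its choice, and sends the idle state to the remaining children. The idle state propagates downwards. A leaf in state $j$ costs $b_j$, and all other weights are zero.

Let $v(t)\in\mathbb N^d$ list the minimal costs from the states $1,\dots,d$. A minimum is at most the average over all permutations of the children, so
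$$v(a(t_1,\dots,t_k))\le\tfrac1kM_a\big(v(t_1)+\dots+v(t_k)\big),$$
with equality when all $t_l$ are equal. Let $w(x)$ be the word of labels strictly above a leaf $x$. By induction,
$$f(t)\le\sum_{\text{leaves }x}k^{-|w(x)|}\,(M_{w(x)}b)_1.\tag{7}$$
Equality holds for the complete tree $t_w$ in which every leaf has $w(x)=w$. For this tree, $f(t_w)=(M_wb)_1$.

For (2), start from a probabilistic automaton with initial state 1. Let $k\ge2$ be a common denominator of its probabilities, let $M_a$ be $k$ times its transition matrices, and let $b$ indicate its accepting states. The summands in (7) are then acceptance probabilities. So $\sup_tf(t)/\mathrm{leaves}(t)$ is the value of the automaton.

For (1), start from nonnegative rational matrices with joint spectral radius $\varrho$. Let $L\ge2$ be a common denominator that exceeds their dimension and their row sums, and multiply the matrices by $L$. Add a new first state, whose column is zero and whose row is $(0,1,\dots,1)$. Put $k=L^2$ and $b=(1,\dots,1)$. Then $(M_{aw}b)_1$ is $L^{|w|}$ times the sum of the entries of the original product along $w$.

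If $\varrho>1$, the trees $t_w$ show that $\alpha(f)\ge\log_k(L\varrho)>1/2$. If $\varrho\le1$, then for each $\nu\in(1/2,1)$ there is a constant $c$ with $(M_wb)_1\le ck^{\nu|w|}$ for all $w$. The numbers $p_x=k^{-|w(x)|}$ sum to 1. By (7) and concavity,
$$f(t)\le c\sum_xp_x^{1-\nu}\le c\,|t|^\nu.$$
Hence $\alpha(f)\le1/2$. ∎

### 7.1 Discussion

On words, the constant in a linear bound can be approximated. On forests it cannot, but the exponent still can. Balanced decompositions explain the difference: their depth is the logarithm of the size, so an exponent on forests behaves like a linear rate in a game on words.

Three questions remain open. First, our bound on the rate of convergence is non-elementary, because each level of the induction in Theorem 4.3 applies the pigeonhole principle to a space of functions. We do not know the complexity of the approximation problem. Second, Theorem 7.2 does not rule out deciding whether $\alpha(f)>0$, that is, whether growth is at least polynomial. Third, our profiles measure every parameter against the size of the tree. They therefore do not distinguish between parameters that are all $n^{o(1)}$, and a theory at that finer scale remains to be found.
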